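\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\allowdisplaybreaks

\begin{document}

\title{On supercongruences of levels 7 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two supercongruence conjectures of Chan, Cooper and Sica that have remained open, together with the extensions modulo $p^{2r}$ observed by Osburn and Sahu. We also show that Cooper's ``rare'' supercongruence $T(pn)\equiv T(n) \pmod{p^2}$ of level 11 holds for all $n$ as soon as it holds for $n=1$. Combined with Cooper's computations, this settles his conjecture on the primes $2$, $59$ and $5581$. The proofs express each sequence as the constant terms of a family of $q$-series whose span is stable under a Hecke operator.
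\end{abstract}

\maketitle

\section{Introduction}

The Ap\'ery numbers are the coefficients of a modular form expanded in powers of a modular function. Chan, Cooper and Sica \cite{ccs} found that other sequences of this kind appear to share their arithmetic properties, and made seven conjectures. Four of these concern the following sequences. Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\HH$, and write $\eta_k=\eta(k\tau)$ for the Dedekind eta function. For $N=3$, $4$, $7$ and $11$, let $\theta_N=\sum_{a,b\in\Z}q^{Q(a,b)}$, where $Q(a,b)$ is $a^2+ab+b^2$, $a^2+b^2$, $a^2+ab+2b^2$ and $a^2+ab+3b^2$, respectively. Put
\begin{equation*}
X_3=\frac{\eta_1^6\eta_3^6}{\theta_3^6},\qquad X_4=\frac{\eta_2^{12}}{\theta_4^6},\qquad X_7=\frac{\eta_1^3\eta_7^3}{\theta_7^3},\qquad X_{11}=\frac{\eta_1^2\eta_{11}^2}{\theta_{11}^2}
\end{equation*}
and define integers $t_N(n)$ by
\begin{equation}\label{tdef}
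\theta_N=\sum_{n\geq 0}t_N(n)X_N^n.
\end{equation}
Thus $t_7$ begins $1,2,22,336,6006,\dotsc$ and $t_{11}$ begins $1,2,12,110,1210,\dotsc$. Let $\chi_N$ be the Kronecker symbol $\left(\frac{-N}{\cdot}\right)$. The case $r=1$ of the following statement was conjectured in \cite{ccs}. The general case was observed numerically by Osburn and Sahu \cite[Section 3]{os}.

\begin{conjecture}\label{CCS}
Let $N\in\{3,4,7,11\}$, let $p$ be a prime with $\chi_N(p)=1$ and let $m$, $r\geq1$, with $p$ odd if $r>1$. Then
\begin{equation}\label{super}
t_N(mp^r)\equiv t_N(mp^{r-1})\pmod{p^{2r}}.
\end{equation}
\end{conjecture}

The congruence (\ref{super}) is known modulo $p^r$ \cite{os}. The sequences $t_3$ and $t_4$ are hypergeometric terms, and for them the case $r=1$ was proved in \cite{ckko}. Of the other three conjectures in \cite{ccs}, the two of level 23 were proved in \cite{os} and the one of level 5 in \cite{oss}. Levels 7 and 11 are still listed as conjectures in \cite[Section 11]{cooper}.

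The square of the level 11 series behaves quite differently. Write
\begin{equation}\label{Tdef}
\theta_{11}^2=\sum_{n\geq0}T(n)X_{11}^n.
\end{equation}
This sequence begins $1,4,28,268,3004,36784,476476,\dotsc$ and satisfies \cite{cooper}
\begin{equation*}
\begin{aligned}
(n+1)^3T(n+1)&=2(2n+1)(5n^2+5n+2)T(n)-8n(7n^2+1)T(n-1)\\
&\qquad+22n(2n-1)(n-1)T(n-2).
\end{aligned}
\end{equation*}
Cooper predicted Lucas congruences for $T(n)$, which were proved by Beukers, Tsai and Ye \cite{bty}. He also made the following conjecture \cite[Abstract and Conjecture 11.1]{cooper}.

\begin{conjecture}\label{Cooper}
The congruence
\begin{equation}\label{rare}
T(pn)\equiv T(n)\pmod{p^2}
\end{equation}
holds for all $n\geq1$ if $p=2$, $59$ or $5581$, and for no other prime $p<10^4$.
\end{conjecture}

We treat both conjectures by one method. Our main results are as follows.

\begin{theorem}\label{main}
Conjecture \ref{CCS} is true.
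\end{theorem}

\begin{theorem}\label{main2}
For all primes $p\neq11$ and all $n\geq1$,
\begin{equation}\label{defect}
T(pn)-T(n)\equiv n\,T(n-1)\bigl(T(p)-4\bigr)\pmod{p^2}.
\end{equation}
For any prime $p$, the congruence \eqref{rare} holds for all $n\geq 1$ if and only if it holds for $n=1$.
\end{theorem}

By Theorem \ref{main2}, Conjecture \ref{Cooper} is equivalent to the finite statement that $2$, $59$ and $5581$ are exactly the primes below $10^4$ with $T(p)\equiv4\pmod{p^2}$. For this statement we rely on the computer search that led to the conjecture \cite[Section 11.1]{cooper}. We have not repeated the search, and none of our theorems depends on it.

Section 2 contains the key step, a formula modulo $p^{2r}$ for $A(mp^r)-A(mp^{r-1})$ that is valid for a general class of constant term sequences $A(n)$ (see Propositions \ref{first} and \ref{second}). It shows that there is just one obstruction to the supercongruence for each $r$. In Section 3, we prove Theorems \ref{main} and \ref{main2}. For the former, passing to a square or cube root of $X_N$ forces every obstruction to vanish. Section 4 gives two refinements for $T(n)$. One determines when the congruence modulo $2^6$ in \cite[Conjecture 11.1]{cooper} holds. The other is a new supercongruence modulo $p^{2r-1}$ for half of all primes.

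The closest earlier work is that of Shvets \cite{shvets}, who used the Hecke operators of index $p^r$ to prove supercongruences for a sequence of level 3. Lemma \ref{lift} below adapts his argument. His proof is completed by exact vanishing at a second cusp, where his modular function has its pole. That step is not available for $X_7$ and $X_{11}$, whose poles lie in $\HH$, and Lemma \ref{linear} takes its place. We also note that an analogue of (\ref{defect}) modulo $p^3$ for four of Zagier's sporadic sequences appears in \cite[Theorem 1.5]{pm}.

\section{Preliminaries}

Fix a prime $p$. We work in $\Z_p[[q]][q^{-1}]$, where congruences are taken coefficientwise. Let $\CT$ denote the constant term and put
\begin{equation*}
D=q\frac{d}{dq},\qquad U\sum a_nq^n=\sum a_{pn}q^n,\qquad V\sum a_nq^n=\sum a_nq^{pn}.
\end{equation*}
We use freely the rules
\begin{equation*}
U(f\cdot Vh)=h\cdot Uf,\qquad UV=1,\qquad UD=pDU,\qquad DV=pVD,
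\end{equation*}
as well as $\CT (Uf)=\CT (f)$, $\CT (Df)=0$ and $Vf\equiv f^p\pmod p$.

Given $g\in1+q\Z[[q]]$ and $z\in q^{-1}+\Z[[q]]$, set
\begin{equation*}
f_n=gz^n,\qquad A(n)=\CT (f_n),\qquad M=g\,\Z_p[z].
\end{equation*}
We call $(g,z)$ a \emph{Hecke pair at $p$} if there is an integer $\lambda$ divisible by $p^2$ such that $H=U+\lambda V$ maps $M$ into itself. Since $f_n=q^{-n}+\dotsb$, an element of $g\,\C[z]$ whose $q$-expansion has coefficients in a ring $R\subseteq\C$ lies in $gR[z]$. So it is enough to check that $H$ preserves $g\,\C[z]$. Throughout this section, $(g,z)$ is a Hecke pair at $p$.

\begin{lemma}\label{basic}
\textup{(i)} If $h\in\Z_p[[q]]$ is congruent modulo $p^a$ to an element of $M$, then $h\equiv\CT(h)\,g\pmod{p^a}$.

\textup{(ii)} We have $Ug\equiv g\pmod{p^2}$, and $g-Vg=D^2G$ for some $G\in\Z_p[[q]]$.
\end{lemma}

\begin{proof}
Let $h\equiv\sum_{n=0}^dc_nf_n\pmod{p^a}$. The coefficients of $q^{-d},\dotsc,q^{-1}$ show in turn that $p^a$ divides $c_d,\dotsc,c_1$. This gives (i). As $Hg$ is a power series in $M$, it follows that $Hg=(1+\lambda)g$. Hence
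\begin{equation*}
U(g-Vg)=Ug-g=\lambda(g-Vg).
\end{equation*}
So the coefficient of $q^n$ in $g-Vg$ is divisible by $p^{2j}$ whenever $p^j\mid n$, and it is zero for $n=0$. This gives (ii).
\end{proof}

We can now treat the modulus $p^2$. Here $p=2$ is allowed.

\begin{proposition}\label{first}
For all $n\geq1$,
\begin{equation*}
A(pn)-A(n)\equiv nA(n-1)\bigl(A(p)-A(1)\bigr)\pmod{p^2}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\delta=z^p-Vz$. Then $\delta\equiv0\pmod p$ and $\delta=O(q^{1-p})$, so $U(g\delta)$ is a power series. By Lemma \ref{basic}(ii),
\begin{equation*}
U(g\delta)=Uf_p-z\,Ug\equiv Hf_p-f_1\pmod{p^2}.
\end{equation*}
Lemma \ref{basic}(i) now gives $U(g\delta)\equiv cg\pmod{p^2}$ with $c=A(p)-A(1)$. Expanding $z^{pn}=(Vz+\delta)^n$, we find
\begin{equation*}
Uf_{pn}\equiv z^n\,Ug+nz^{n-1}U(g\delta)\equiv f_n+ncf_{n-1}\pmod{p^2}.
\end{equation*}
It remains to take constant terms.
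\end{proof}

For the rest of this section, $p$ is odd. As $z^p/Vz\in1+pq\Z[[q]]$, the series
\begin{equation*}
\ell=\frac1p\log\frac{z^p}{Vz}\qquad\text{and}\qquad v=V\Bigl(\frac{Dz}{z}\Bigr)
\end{equation*}
lie in $\Z_p[[q]]$. Given integers $\gamma_1,\dotsc,\gamma_r$, define the power series
\begin{equation*}
\rho_r=g\ell-v\,DG-\sum_{j=1}^r\gamma_jp^{j-1}V^jf_{-1}.
\end{equation*}
(The expression $\rho_0=g\ell-v\,DG$ is modelled on the symbol map in explicit reciprocity laws \cite{kato}, but we need nothing from that theory.) For $m$, $r\geq1$, put
\begin{equation}\label{Fdef}
F_r(m)=U^rf_{mp^r}-U^{r-1}f_{mp^{r-1}}-m\sum_{j=1}^r\gamma_jp^{r+j-1}U^{r-j}f_{mp^{r-j}-1}.
\end{equation}
When all $\gamma_j$ are zero, the comparison with Hecke operators in the next proof is the one used in \cite{shvets}.

\begin{lemma}\label{lift}
Suppose that $F_j(m)\equiv0\pmod{p^{2j}}$ for all $1\leq j<r$ and $m\geq1$. Then
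\begin{equation*}
F_r(1)\equiv\CT(F_r(1))\,g\pmod{p^{2r}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $H_a=\sum_{i=0}^a\lambda^iV^iU^{a-i}$. Then $H_0=1$, $H_1=H$ and, since $UV=1$, we have $H_{a+1}=HH_a-\lambda H_{a-1}$. So every $H_a$ preserves $M$. Replacing each operator $U^a$ in the definition of $F_r(1)$ by $H_a$ therefore produces an element of $M$. Collecting powers of $V$, we see that this element is
\begin{equation*}
\sum_{i=0}^{r-1}\lambda^iV^iF_{r-i}(p^i)+\lambda^rV^rf_{p^r}.
\end{equation*}
As $p^2\mid\lambda$, it is congruent to $F_r(1)$ modulo $p^{2r}$. For $m=1$, the series $U^rf_{p^r}$ and $U^{r-1}f_{p^{r-1}}$ in (\ref{Fdef}) both have principal part $q^{-1}$, and the other terms are power series. Thus $F_r(1)$ is a power series and Lemma \ref{basic}(i) applies.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $U^i\rho_r\equiv0\pmod{p^i}$ for $0\leq i<r$. Then, for all $m\geq1$,
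\begin{equation*}
F_r(m)\equiv mp^rz^m\,U^r\rho_r\pmod{p^{2r}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w=V(z^{mp^{r-1}})$, so that $Dw=mp^rvw$. Since $p$ is odd,
\begin{equation*}
z^{mp^r}=w\exp(mp^r\ell)\equiv w(1+mp^r\ell)\pmod{p^{2r}}.
\end{equation*}
Hence, by Lemma \ref{basic}(ii),
\begin{equation*}
f_{mp^r}-Vf_{mp^{r-1}}\equiv mp^rg\ell w+w\,D^2G\pmod{p^{2r}}.
\end{equation*}
Two applications of the product rule give
\begin{equation*}
w\,D^2G=D^2(Gw)-mp^rD(Gvw)-mp^rvw\,DG.
\end{equation*}
As $U^rD=p^rDU^r$, the operator $U^r$ annihilates the first two terms on the right modulo $p^{2r}$. Thus
\begin{equation}\label{lin1}
U^rf_{mp^r}-U^{r-1}f_{mp^{r-1}}\equiv mp^r\,U^r(\rho_0w)\pmod{p^{2r}}.
\end{equation}
Next, repeated use of $z^{p^a}\equiv V(z^{p^{a-1}})\pmod{p^a}$ yields
\begin{equation}\label{wcong}
w\equiv V^j(z^{mp^{r-j}})\pmod{p^{r-j+1}}\qquad(1\leq j\leq r).
\end{equation}
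It follows that
\begin{equation*}
p^{r+j-1}U^r(w\,V^jf_{-1})\equiv p^{r+j-1}U^{r-j}f_{mp^{r-j}-1}\pmod{p^{2r}}.
\end{equation*}
Together with (\ref{lin1}), this gives
\begin{equation}\label{lin2}
F_r(m)\equiv mp^r\,U^r(\rho_rw)\pmod{p^{2r}}.
\end{equation}

We now use the hypothesis. It implies that the coefficient of $q^n$ in $\rho_r$ lies in $n\Z_p$ whenever $p^r\nmid n$. So $\rho_r=Dh+V^rU^r\rho_r$ for some $h\in\Z_p[[q]]$, and
\begin{equation*}
U^r(\rho_rw)=U^rD(hw)-U^r(h\,Dw)+U^r\rho_r\cdot U^rw.
\end{equation*}
The first two terms are divisible by $p^r$. In the third, $U^r\rho_r\equiv0\pmod{p^{r-1}}$ by hypothesis and $U^rw\equiv z^m\pmod p$ by (\ref{wcong}). Therefore $U^r(\rho_rw)\equiv z^mU^r\rho_r\pmod{p^r}$, and we conclude by (\ref{lin2}).
\end{proof}

\begin{proposition}\label{second}
Let $(g,z)$ be a Hecke pair at an odd prime $p$. There are $\gamma_1,\gamma_2,\dotsc\in\{0,1,\dotsc,p-1\}$ such that, for all $m$, $r\geq1$,
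\begin{equation}\label{key}
A(mp^r)-A(mp^{r-1})\equiv m\sum_{j=1}^r\gamma_j\,p^{r+j-1}A(mp^{r-j}-1)\pmod{p^{2r}}.
\end{equation}
\end{proposition}

\begin{proof}
We choose the $\gamma_r$ inductively so that
\begin{equation}\label{ind}
U^i\rho_r\equiv0\pmod{p^i}\quad\text{and}\quad F_i(m)\equiv0\pmod{p^{2i}}
\end{equation}
for all $1\leq i\leq r$ and $m\geq1$. For $r=0$ there is nothing to prove. Suppose that $\gamma_1,\dotsc,\gamma_{r-1}$ have been chosen.

For any value of $\gamma_r$, we have $\rho_r\equiv\rho_{r-1}\pmod{p^{r-1}}$. So the hypothesis of Lemma \ref{linear} holds and $U^r\rho_r\equiv0\pmod{p^{r-1}}$. That lemma then shows that $p^{2r-1}$ divides $F_r(1)$. The only term of $F_r(1)$ involving $\gamma_r$ is $-\gamma_rp^{2r-1}g$. We may therefore choose $\gamma_r\in\{0,\dotsc,p-1\}$ so that $p^{2r}$ divides $\CT(F_r(1))$.

By Lemma \ref{lift}, we now have $F_r(1)\equiv0\pmod{p^{2r}}$. Since $z$ is invertible, Lemma \ref{linear} with $m=1$ gives $U^r\rho_r\equiv0\pmod{p^r}$. The same lemma then gives $F_r(m)\equiv0\pmod{p^{2r}}$ for every $m$. This proves (\ref{ind}), and (\ref{key}) follows on taking constant terms in (\ref{Fdef}).
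\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

For $z\in q^{-1}+\Z[[q]]$, the constant term of $z^{k}Dz/z$ is $-1$ if $k=0$ and is zero otherwise. Hence
\begin{equation}\label{ct}
g=-\frac{Dz}{z}\sum_{n\geq0}a(n)z^{-n}\qquad\text{implies}\qquad\CT(gz^n)=a(n).
\end{equation}
This supplies the constant term representations that we need.

Below, modular forms are holomorphic on $\HH$ but may have poles at the cusps. We write $\Gamma_0(N)^+$ for the group generated by $\Gamma_0(N)$ and the Fricke involution $w_N\colon\tau\mapsto-1/(N\tau)$. Consider forms of weight $k$ on $\Gamma_0(L)$ with a real character $\chi$. For $p\nmid L$, the Hecke operator $U+\chi(p)p^{k-1}V$ acts on these forms, and it commutes with $w_L$ if $\chi(p)=1$ \cite[Section 4.5]{miyake}. These facts come from identities between double cosets, so poles at the cusps do not affect them.

\begin{proof}[Proof of Theorem \ref{main}]
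Let $e=3$ if $N=7$ and $e=2$ otherwise, and put $L=Ne^2$. In each case $\chi_N(e)\neq1$, so $p\nmid L$. Write $\Theta(\tau)=\theta_N(e\tau)$. For $N=3$, $4$, $7$ and $11$, let $z$ be
\begin{equation*}
\frac{\Theta^3}{\eta_2^3\eta_6^3},\qquad\frac{\Theta^3}{\eta_4^6},\qquad\frac{\Theta}{\eta_3\eta_{21}}\qquad\text{and}\qquad\frac{\Theta}{\eta_2\eta_{22}},
\end{equation*}
respectively, and set
\begin{equation*}
y=z^e=\frac{1}{X_N(e\tau)},\qquad g=-\Theta\,\frac{Dz}{z}.
\end{equation*}
Then $qz$ and $g$ lie in $1+q^e\Z[[q^e]]$. By (\ref{tdef}) and (\ref{ct}),
\begin{equation}\label{gaps}
A(en)=t_N(n),\qquad\text{and}\qquad A(n)=0\quad\text{if } e\nmid n.
\end{equation}

We claim that $(g,z)$ is a Hecke pair at $p$ with $\lambda=p^2$. By the usual criterion for eta quotients \cite[Theorem 1.64]{ono}, the denominator of $z$ is a form on $\Gamma_0(L)$ with character $\chi_N$, and so is the numerator. Under $w_L$, both $\Theta$ and any product $\eta_a\eta_b$ with $ab=L$ are multiplied by $-i\sqrt L\,\tau$. Hence $z$ is invariant under $\Gamma_0(L)$ and $w_L$. The poles of $Dz/z$ in $\HH$ are simple and lie at zeros of $\Theta$. So, for $n\geq0$, the $f_n$ are forms of weight 3 on $\Gamma_0(L)$ with character $\chi_N$, all in the same eigenspace of $w_L$.

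Fix $n\geq0$ and let $h=(U+p^2V)f_n$. As $\chi_N(p)=1$, the form $h$ lies in this eigenspace too. Choose $0\leq j<e$ with $j\equiv pn\pmod e$. Since $p^2\equiv1\pmod e$, all exponents in the $q$-expansion of $h$ are congruent to $-j$ modulo $e$. Thus the meromorphic modular function $h/f_j$ is invariant under $\Gamma_0(L)$, $w_L$ and $\tau\mapsto\tau+1/e$. The same is true of $y$.

In the variable $e\tau$, these transformations generate $\Gamma_0(N)^+$. Indeed, they become the matrices in $\Gamma_0(Ne)$ with upper right entry divisible by $e$, the involution $w_N$ and the translation by $1$. The first and last of these generate $\Gamma_0(Ne)$. Conjugating the translation by $w_N$ gives $\left(\begin{smallmatrix}1&0\\-N&1\end{smallmatrix}\right)\notin\Gamma_0(Ne)$. Finally, $\Gamma_0(Ne)$ is a maximal subgroup of $\Gamma_0(N)$. For $N\neq7$ its index is prime, and for $N=7$ it is a point stabilizer in the doubly transitive action on $\mathbb{P}^1(\mathbb{F}_3)$.

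If $N\neq4$, then $\infty$ is the only cusp of $\Gamma_0(N)^+$. If $N=4$, there is also the cusp $1/2$. In that case
\begin{equation*}
\theta_4=\frac{\eta_2^{10}}{\eta_1^4\eta_4^4}\qquad\text{and}\qquad\frac1{X_4}=\frac{\eta_2^{48}}{\eta_1^{24}\eta_4^{24}}
\end{equation*}
both vanish at $1/2$, with orders in the ratio $1:4$ \cite[Theorem 1.65]{ono}. So in all cases $1/X_N$ has a single simple pole, and it generates the function field of $\Gamma_0(N)^+$. Therefore
\begin{equation}\label{hR}
h=f_j\,R(y)=-\frac{\Theta z^j}{ey}\,R(y)\,Dy
\end{equation}
for some rational function $R$. We show that $R$ is a polynomial.

Every $c\in\C\setminus\{0\}$ equals $y(\tau_0)$ for some $\tau_0\in\HH$. A pole of $R$ at $c$ would give a pole of $R(y)Dy$ at $\tau_0$, and so a pole of $h$ by (\ref{hR}). Hence only a pole at $0$ is possible.

Suppose that $N\neq4$. Then $z$ has a zero $\tau_0\in\HH$, of order $a$ say, and $\Theta$ has order at most $a$ there. So $f_j$ has order at most $a-1+ja$ at $\tau_0$, which is less than the order $ea$ of $y$. As $h$ is holomorphic at $\tau_0$, the function $R$ has no pole at $0$.

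Suppose that $N=4$. Then $f_n$ is holomorphic at all rational numbers of $2$-adic valuation $-2$, since $\Theta$ and $z$ vanish at these cusps. This set of cusps is preserved by $\tau\mapsto p\tau$ and $\tau\mapsto(\tau+b)/p$ for $b\in\Z$, so $h$ is holomorphic at the cusp $1/4$. The order of $f_j$ there is $\frac14+\frac j2<1$ times that of $y$. Again $R$ has no pole at $0$.

Thus $h\in g\,\C[z]$, which proves the claim. By (\ref{gaps}), we have $A(p^r)=0$ for every $r\geq0$. Proposition \ref{first} with $n=em$ now gives (\ref{super}) for $r=1$. Let $p$ be odd. If $\gamma_1=\dotsb=\gamma_{r-1}=0$, then (\ref{key}) with $m=1$ reads $0\equiv\gamma_rp^{2r-1}\pmod{p^{2r}}$, so $\gamma_r=0$. By induction, all the $\gamma_r$ vanish. Replacing $m$ by $em$ in (\ref{key}) yields (\ref{super}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let
\begin{equation}\label{pair}
W=\eta_1^2\eta_{11}^2,\qquad z=\frac{\theta_{11}^2}{W}=q^{-1}+6+17q+46q^2+\dotsb,\qquad g=-W\,Dz.
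\end{equation}
By (\ref{Tdef}) and (\ref{ct}), we have $A(n)=T(n)$. The form $W$ has weight 2 on $\Gamma_0(11)$, has no zeros in $\HH$ and has eigenvalue $-1$ under $w_{11}$. As above, $z$ generates the function field of $\Gamma_0(11)^+$ and takes every complex value on $\HH$.

If $h$ is a form of weight 4 on $\Gamma_0(11)$ with eigenvalue $-1$ under $w_{11}$, then $h/W=R(z)Dz$ for a rational function $R$. Since $h/W$ is holomorphic on $\HH$, $R$ is a polynomial. So $g\,\C[z]$ is exactly the space of these forms. It is preserved by $U+p^3V$ for $p\neq11$. Hence $(g,z)$ is a Hecke pair at $p$, and (\ref{defect}) is Proposition \ref{first}.

This proves the last assertion for $p\neq11$. For $p=11$, the congruence (\ref{rare}) fails at $n=1$, because $T(11)=266393373712\equiv103\pmod{121}$.
\end{proof}

\begin{remark}
The groups obtained by adjoining all Atkin--Lehner involutions to $\Gamma_0(14)$ and $\Gamma_0(15)$ also have genus zero and one cusp. Take $W=\eta_1\eta_2\eta_7\eta_{14}$ or $W=\eta_1\eta_3\eta_5\eta_{15}$, and let $z\in q^{-1}+\Z[[q]]$ be any generator of the corresponding function field. The same proof shows that $(-W\,Dz,z)$ is a Hecke pair at every prime not dividing the level. So Propositions \ref{first} and \ref{second} apply to the sequences defined by $zW=\sum_{n\geq0} A(n)z^{-n}$.
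\end{remark}

\section{Two refinements}

We now prove two further results on $T(n)$. The first concerns the prime $2$, and the second the odd primes that are inert in $\mathbb{Q}(\sqrt{-11})$.

\begin{theorem}\label{two}
For $n\geq1$, the congruence $T(2n)\equiv T(n)\pmod{2^6}$ fails if and only if $n=1$, $n=1+2^{j-1}$ or $n=1+3\cdot2^j$ for some $j\geq1$.
\end{theorem}

\begin{theorem}\label{inert}
Let $p$ be an odd prime with $\chi_{11}(p)=-1$. Then, for all $m$, $r\geq1$,
\begin{equation*}
T(mp^r)\equiv T(mp^{r-1})\pmod{p^{2r-1}}.
\end{equation*}
\end{theorem}

We keep the notation (\ref{pair}) and let $p\neq11$. For a form $h$ on $\Gamma_0(11p)$, let $h^*$ be its image under the Atkin--Lehner involution at $p$. The map $h\mapsto h^*$ is multiplicative, and $f^*=p^{k/2}Vf$ if $f$ has weight $k$ on $\Gamma_0(11)$. Let $\mathcal S$ be the space of forms of weight 4 on $\Gamma_0(11p)$ with eigenvalue $-1$ under the Atkin--Lehner involution at $11$. That involution commutes with $U$ and with $h\mapsto h^*$. Moreover, for $h$ of weight 4, the form $Uh+ph^*$ is on $\Gamma_0(11)$ \cite[Lemma 7]{al}. The proof of Theorem \ref{main2} therefore gives
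\begin{equation}\label{trace}
Uh+ph^*\in g\,\C[z]\qquad(h\in\mathcal S).
\end{equation}
The use of this trace to obtain congruences goes back to Serre \cite{serre}.

\begin{proof}[Proof of Theorem \ref{two}]
Let $p=2$ and put
\begin{equation*}
u=\frac W{VW}=q^{-1}-2+q-2q^2+\dotsb,\qquad b=-W\,Du=1-2q-2q^2+\dotsb.
\end{equation*}
Then $u^*=4/u$ and $b^*=-8b/u^3$. The group generated by $\Gamma_0(22)$ and its involution at $11$ has two cusps, which are exchanged by the involution at $2$. The function $u$ is invariant under this group. It has a simple pole at one cusp, a simple zero at the other and no further zeros or poles. Since $z^*=Vz$, the function $z$ is a linear combination of $u$, $1$, $u^{-1}$ and $u^{-2}$. Comparing coefficients, we obtain
\begin{equation*}
z=u+8+\frac{16}u+\frac{16}{u^2},\qquad Vz=u^2+4u+8+\frac4u,\qquad g=b\Bigl(1-\frac{16}{u^2}-\frac{32}{u^3}\Bigr).
\end{equation*}
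In particular, $u\equiv z\pmod8$, $b\equiv g\pmod{16}$ and
\begin{equation*}
\delta=z^2-Vz\equiv12u+24+28u^{-1}\pmod{64}.
\end{equation*}

By (\ref{trace}), $U(bu^j)-4^{j+2}bu^{-j-3}$ lies in $g\,\C[z]$. It is therefore determined by its principal part and constant term. This gives
\begin{align*}
U(bu^{-3})&=(b-g)/4, & U(bu^{-2})&=bu^{-1},\\
U(bu^{-1})&=4bu^{-2}, & Ub&=g+16bu^{-3},\\
U(bu)&=-4g+64bu^{-4}, & U(bu^2)&=g(z+8)+256bu^{-5}.
\end{align*}
Modulo $64$, we have $g\delta\equiv b(12u+24+28u^{-1})$ and $g\delta^2\equiv16b(u^2+2+u^{-2})$. Hence, modulo $64$,
\begin{align*}
Ug&\equiv g+16g(z^{-3}-z^{-1}),\\
U(g\delta)&\equiv-24g+48gz^{-2},\\
U(g\delta^2)&\equiv16g(z+2+z^{-1}).
\end{align*}
Since $\delta^3\equiv0\pmod{64}$,
\begin{equation*}
Uf_{2n}\equiv z^nUg+nz^{n-1}U(g\delta)+\binom n2z^{n-2}U(g\delta^2)\pmod{64}.
\end{equation*}
Taking constant terms, we find that
\begin{equation}\label{sixtyfour}
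T(2n)-T(n)\equiv-24nT(n-1)+16S(n)\pmod{64},
\end{equation}
where $S(n)$ is an integer combination of $T(n-1)$, $T(n-2)$ and $T(n-3)$, and $T(k)=0$ for $k<0$.

As $\theta_{11}^2\equiv1\pmod4$, we have $4\mid T(k)$ for all $k\geq1$. So, for $n\geq4$, the right side of (\ref{sixtyfour}) is nonzero modulo $64$ exactly when $n$ is odd and $T(n-1)\equiv4\pmod8$.

It remains to find $T(k)$ modulo $8$. By (\ref{sixtyfour}), $T(2k)\equiv T(k)\pmod8$. Modulo $8$, we also have $U(gz)\equiv U(bu)\equiv4g$ and $U(gz\delta)\equiv4U(bu^2+b)\equiv4g(z+1)$. Expanding $f_{2k+1}=gz(Vz+\delta)^k$ gives
\begin{equation*}
T(2k+1)\equiv4T(k)+4k\bigl(T(k)+T(k-1)\bigr)\equiv0\pmod8\qquad(k\geq2).
\end{equation*}
Since $T(1)\equiv T(3)\equiv4\pmod8$, it follows for $k\geq 1$ that $T(k)\equiv4\pmod8$ exactly when the odd part of $k$ is $1$ or $3$. This proves the theorem for $n\geq4$. For $n=1$, $2$ and $3$, the differences $T(2n)-T(n)$ are $24$, $2976$ and $476208$, and none is divisible by $64$.
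\end{proof}

For Theorem \ref{inert} we need one more result. It amounts to a divisibility property of the coefficients of the meromorphic form $g/z$. Congruences for such forms are studied in \cite{als}; here we give a direct proof.

\begin{proposition}\label{divis}
Let $p$ be an odd prime with $\chi_{11}(p)=-1$. Then $T(n-1)\in n\Z_p$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Let $\Z_{(p)}$ be the ring of $p$-integral rational numbers. For $t\geq0$, let $\mathcal L_t$ be the set of $h\in\mathcal S$ such that
\begin{equation*}
h\in p^tq\,\Z_{(p)}[[q]]\qquad\text{and}\qquad h^*\in p^{-2t}\,\Z_{(p)}[[q]][q^{-1}].
\end{equation*}
We first claim that
\begin{equation}\label{contract}
U\mathcal L_0\subseteq p\mathcal L_0\qquad\text{and}\qquad U\mathcal L_t\subseteq p\mathcal L_{t-1}\quad(t\geq1).
\end{equation}
Let $h\in\mathcal L_t$ and $f=Uh+ph^*$. By (\ref{trace}), $f\in g\,\C[z]$ and $(Uh)^*=p^2Vf-ph$. If $t\geq1$, the coefficients of $f$ lie in $p^{1-2t}\Z_{(p)}$. So those of $(Uh)^*$ lie in $p^{3-2t}\Z_{(p)}$, and $Uh\in p\mathcal L_{t-1}$. If $t=0$, then $f\in M$ and $Uh\equiv f\pmod p$. Lemma \ref{basic}(i) gives $Uh\equiv0\pmod p$, and clearly $(Uh)^*\equiv0\pmod p$. This proves (\ref{contract}). Consequently
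\begin{equation}\label{exact}
U^sh\equiv0\pmod{p^s}\qquad(h\in\mathcal L_t,\ s,t\geq0).
\end{equation}

Next we write $g/z$ as a $p$-adically convergent sum of such forms. Note that $p\geq7$. Let $k=(p-1)/2$ and $\epsilon=\left(\frac{11}p\right)$, and let $E_{p-1}\equiv1\pmod p$ be the normalized Eisenstein series of weight $p-1$ and level one. The form
\begin{equation*}
E=\tfrac12\bigl(E_{p-1}(\tau)+\epsilon\,11^kE_{p-1}(11\tau)\bigr)
\end{equation*}
is congruent to $1$ modulo $p$ and has eigenvalue $\epsilon$ under $w_{11}$. So $w_{11}$ multiplies the function $E/W^k$ by $\epsilon(-1)^k=\chi_{11}(p)=-1$.

The function $z=\theta_{11}^2/W$ has degree 2 on the modular curve of $\Gamma_0(11)$, which has no elliptic points. Thus it has a single zero, of order 2, and this point is fixed by $w_{11}$. It follows that $E/W^k$ vanishes there. Therefore $E^2/W^{p-1}=zP(z)$ for a polynomial $P$ with coefficients in $\Z_{(p)}$.

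Put $\varphi=P(z)\,VW/W$. This is a form of weight zero on $\Gamma_0(11p)$, invariant under the involution at $11$, and
\begin{equation*}
z\varphi=E^2\,\frac{VW}{W^p}\in1+p\Z_{(p)}[[q]],\qquad\varphi^*=p^{-2}P(Vz)\,\frac W{VW}.
\end{equation*}
Since $g^*=p^2Vg$, we see that $g\varphi(1-z\varphi)^t\in\mathcal L_t$ for every $t\geq0$. The sum of these forms over $t$ converges $p$-adically to $g/z$. By (\ref{exact}), $U^s(g/z)\equiv0\pmod{p^s}$ for all $s$. Hence $g/z=Dh$ for some $h\in\Z_p[[q]]$, and
\begin{equation*}
T(n-1)=\CT(z^nDh)=-n\CT(hz^{n-1}Dz)\in n\Z_p.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{inert}]
Apply Proposition \ref{second} to the pair (\ref{pair}). By Proposition \ref{divis}, $p^{r-j}$ divides $T(mp^{r-j}-1)$. So every term on the right side of (\ref{key}) is divisible by $p^{2r-1}$.
\end{proof}

\end{document}
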